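\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The support of the capacity-achieving distribution]{The support of the capacity-achieving distribution of the amplitude-constrained Gaussian channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_A$ be the input distribution that achieves the capacity of the additive Gaussian noise channel when the input is confined to $[-A,A]$. Smith showed in 1971 that $P_A$ has finitely many mass points. We prove that, for large $A$, their number lies between two constant multiples of $A^{4/3}$. This is the growth predicted by Mattingly, Transtrum, Abbott, and Machta. The best earlier bounds known to us are of order $A\sqrt{\log A}$ from below and $A^2$ from above. For inputs confined to a ball of radius $A$ in $\R^n$, we show that the support consists of at least a constant times $A^{4/3}$ concentric spheres.
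\end{abstract}

\maketitle

\section{Introduction}

The \emph{capacity problem} for the Gaussian channel with amplitude constraint $A$ asks for a random vector $X$ in the closed ball $B_A\subset\R^n$ of radius $A$ about the origin that maximizes the mutual information between $X$ and $X+Z$, where $Z$ is an independent standard Gaussian vector. Put
\[
\varphi_t(x):=(2\pi t)^{-n/2}e^{-x\cdot x/(2t)},\qquad \varphi:=\varphi_1 .
\]
If $X$ has distribution $P$, the mutual information is $h[P]-\frac n2\log(2\pi e)$, where
\[
h[P]:=-\int_{\R^n}(\varphi*P)\log(\varphi*P)\dd y .
\]
Its maximum is the \emph{capacity} $\mathcal C(A)$, and it is attained by exactly one probability measure $P_A$ on $B_A$.

Like an equilibrium measure, $P_A$ obeys a \emph{variational principle} (see \cite{smith} for $n=1$ and \cite{chk,rc} in general). Normalize by setting
\[
\mu:=e^{h[P_A]}P_A,\qquad g:=\varphi*\mu,\qquad W:=\varphi*\log g .
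\]
We call $g$ the \emph{output density} and $W$ the \emph{potential}. Then
\begin{align}
W&\ge0\qquad\text{on }B_A,\label{var1}\\
W&=0\qquad\text{on }\supp\mu.\label{var2}
\end{align}

For $n=1$, Smith \cite{smith} proved that $\supp\mu$ is finite. We write $N(A)$ for its cardinality. In higher dimensions the support is a finite union of concentric spheres \cite{sb,rc}. These finiteness proofs rest on analyticity and give no count. Dytso, Yagli, Poor, and Shamai \cite{dyps} proved $cA\le N(A)\le CA^2$ and conjectured linear growth. Wang, Barletta, and Dytso \cite{wbd} refuted that conjecture by showing $N(A)\ge cA\sqrt{\log A}$. These are the best bounds we know of. On the other hand, Mattingly, Transtrum, Abbott, and Machta \cite{mtam}, who met the problem in the study of optimal Bayesian priors, observed numerically that $\mathcal C(A)$ grows like $\frac34\log N(A)$. Abbott and Machta \cite{am} gave a non-rigorous derivation of the corresponding law $N(A)\asymp A^{4/3}$.

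In this paper we prove that law. Our results are as follows.

\begin{itemize}
\item For $n=1$ there are absolute constants $c,C>0$ such that, for all large $A$,
\[
cA^{4/3}\le N(A)\le CA^{4/3}.
\]
Consequently $\mathcal C(A)=\frac34\log N(A)+O(1)$ (Theorem \ref{thm:main}).

\item In every dimension, at distance $D$ from the boundary of $B_A$, the output density differs from $1$ by at most $Ce^{-cD^{2/3}}$, and the support is within distance $C(1+D)^{-1/3}$ (Theorem \ref{thm:flat}).

\item In every dimension the support contains at least $cA^{4/3}$ spheres (Corollary \ref{cor:lower}). We prove the matching upper bound only for $n=1$.
\end{itemize}

The method has a parallel in the work of Brauchart, Hardin, and Saff \cite{bhs} on Riesz equilibrium measures on sets of revolution. They average the kernel over rotations, examine the gaps of the support one at a time \cite[Theorem 3.1]{bhs}, and locate the support by testing the two variational inequalities against an auxiliary measure \cite[Lemma 3.6 and Theorem 3.7]{bhs}. In their $3$-point theorem the auxiliary measure has two atoms and the comparison of kernels is pointwise. Here two other auxiliary measures are used. A wide Gaussian shows that the gaps cannot be long. A slowly varying lattice of atoms, compared with $\mu$ by counting sign changes, shows that they cannot be short on a large set.

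Several ingredients are borrowed. The plan of deducing a lower bound for $N(A)$ from flatness of the output is that of \cite{wbd}, and Lemma \ref{lem:prop}(4) is a local relative of the approximation bounds in \cite{mwy,wbd}. Bounding $N(A)$ by the number of zeros of $g-1$, and counting those zeros by complex analysis, is the method of \cite{dyps}. Slowly varying lattices appear in the heuristic argument of \cite{am}. Weighted energy estimates of Agmon type and Sturm's comparison of intersection numbers (cf. \cite{angenent}) are classical tools.

{\bf Outline of the paper.}
Section \ref{sec:red} reduces the problem to the half-line and collects properties of $g$. Section \ref{sec:int} treats the interior of the ball and gives the lower bound. Section \ref{sec:count} proves the upper bound for $n=1$. The lattices used there are constructed in an appendix.

\section{Reduction to the half-line, the output density}\label{sec:red}

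We first fix notation. The letters $c,C$, with or without subscripts, denote positive constants that depend only on $n$ unless stated otherwise. With $\mathrm{d}x$ denoting Lebesgue measure on all of $\R^n$, put
\[
\nu:=\mu-\mathrm{d}x,\qquad u_t:=\varphi_t*\nu,\qquad u:=u_1=g-1 .
\]

\subsection{The problem on the half-line}

By uniqueness, $\mu$ is invariant under the orthogonal group. Averaging $\varphi(x-y)$ over the sphere $|y|=\rho$ gives, with $r=|x|$, the kernel
\[
\mathcal K_n(r,\rho)=(2\pi)^{-n/2}e^{-(r^2+\rho^2)/2}\,{}_0F_1\bigl(;n/2;r^2\rho^2/4\bigr).
\]
Thus $g$ and $W$ are radial, and \eqref{var1}, \eqref{var2} are conditions on $0\le r\le A$. Since $\log g$ grows at most quadratically, the profile $r\mapsto\int\mathcal K_n(r,|y|)\log g(y)\dd y$ of $W$ is entire. It tends to $-\infty$ as $r\to\infty$, so it has finitely many zeros in $[0,A]$. This recovers the following known fact.

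\begin{prop}[\cite{smith,sb,rc}]
The support of $\mu$ is the union of finitely many spheres centered at the origin, one of which may have radius zero.
\end{prop}

We denote the number of these spheres by $M_n(A)$. Note that $N(A)\ge M_1(A)$.

\subsection{Properties of the output density}

\begin{lem}\label{lem:prop}
The following hold for all $A>0$.
\begin{enumerate}
\item Every ball of radius $1$ has $\mu$-measure at most $C$.
\item We have $g\le C$ on $\R^n$ and $g\ge c$ on $B_A$. Moreover,
\[
|\log g(y)|\le C\bigl(1+\dist(y,B_A)^2\bigr),\qquad y\in\R^n.
\]
\item For $\frac12\le t\le1$ the function $u_t$ is entire, and $|u_t(y+\ii\eta)|\le Ce^{|\eta|^2}$ for $y,\eta\in\R^n$.
\item If $0<\ell\le1$ and the open ball of radius $\ell$ about $x_0$ misses $\supp\mu$, then
\[
(\varphi*|u|)(x_0)\ge e^{-C/\ell^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:prop}]
The function $\log g(y)+|y|^2/2$ is the logarithm of a Laplace transform, hence convex. Jensen's inequality gives $\log g\le W+n/2$. By \eqref{var2}, $g\le e^{n/2}$ on $\supp\mu$. So balls of radius $2$ centered on the support have bounded measure. This proves (1), and with it $g\le C$. Part (3) follows from (1) and $|\varphi_t(y+\ii\eta)|=\varphi_t(y)e^{|\eta|^2/(2t)}$.

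From $|v+z|^2\ge\frac34|v|^2-3|z|^2$, the Cauchy--Schwarz inequality, and (1),
\begin{equation}\label{harnack}
g(y+z)\le Ce^{3|z|^2/2}\int e^{-|y-x|^2/4}e^{-|y-x|^2/8}\dd\mu(x)\le Ce^{3|z|^2/2}g(y)^{1/2}.
\end{equation}
Take logarithms and integrate against $\varphi(z)$. For $y\in B_A$ we get $0\le W(y)\le C+\frac12\log g(y)$, so $g(y)\ge c$. For general $y$, apply \eqref{harnack} with $y+z$ the nearest point of $B_A$. This proves (2).

For (4), translate so that $x_0=0$. For $\xi\in\R^n$ we have $e^{\ii\xi\cdot x}\varphi_2(x)=e^{-|\xi|^2}\varphi_2(x-2\ii\xi)$. Since $\varphi_2=\varphi*\varphi$,
\begin{equation}\label{moment}
\Bigl|\int e^{\ii\xi\cdot x}\varphi_2(x)\dd\nu(x)\Bigr|
=e^{-|\xi|^2}\Bigl|\int\varphi(y-2\ii\xi)u(y)\dd y\Bigr|
\le e^{|\xi|^2}(\varphi*|u|)(0).
\end{equation}
Fix a real Schwartz function $q\ne0$ whose Fourier transform is supported in the unit ball, and put $p(x):=(1-|x|^2)q(Lx)^2$. As $L\to\infty$,
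\[
L^n\int p(x)\varphi_2(\ell x)\dd x\to\varphi_2(0)\int q^2\dd x
\]
uniformly in $0<\ell\le1$. Fix $L$ so that $\int p(x)\varphi_2(\ell x)\dd x\ge c$ for all these $\ell$. The Fourier transform of $p$ is supported in $|\xi|\le2L$, and $p(x/\ell)\le0$ on $\supp\mu$. By \eqref{moment},
\[
c\ell^n\le-\int p(x/\ell)\varphi_2(x)\dd\nu(x)\le Ce^{4L^2/\ell^2}(\varphi*|u|)(0),
\]
which implies (4).
\end{proof}

We also need the classical rule of signs for the Gaussian kernel (cf. \cite{karlin}).

\begin{lem}\label{lem:signs}
Let $\lambda\ne0$ be a signed measure on $\R$ with $\varphi*|\lambda|$ finite everywhere. Suppose $\R$ is the union of $m+1$ disjoint intervals on each of which $\lambda\ge0$ or $\lambda\le0$. Then $\varphi*\lambda$ has at most $m$ real zeros.
\end{lem}

\begin{proof}
We have $e^{x^2/2}(\varphi*\lambda)(x)=\int e^{xy}\dd\tilde\lambda(y)$ with $\tilde\lambda=\varphi\lambda$. The case $m=0$ is clear. Otherwise we may assume that the signs alternate. Let $y_0$ be a division point, multiply by $e^{-xy_0}$, and differentiate in $x$. This replaces $\tilde\lambda$ by $(y-y_0)\tilde\lambda$. If the new measure vanishes, then $\lambda$ is a point mass and there are no zeros. If not, it has constant sign on each of $m$ intervals, and we conclude by induction and Rolle's theorem.
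\end{proof}

\section{The support in the interior of the ball}\label{sec:int}

\begin{thm}\label{thm:flat}
Let $n\ge1$, $x\in B_A$, and $D:=A-|x|$. Then
\[
|g(x)-1|\le Ce^{-cD^{2/3}}\qquad\text{and}\qquad\dist(x,\supp\mu)\le C(1+D)^{-1/3}.
\]
\end{thm}

\begin{cor}\label{cor:lower}
For every $n\ge1$ and $A\ge1$ we have $M_n(A)\ge cA^{4/3}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:flat}, every number in $[0,A/2]$ is within $CA^{-1/3}$ of the radius of one of the spheres.
\end{proof}

The proof of Theorem \ref{thm:flat} uses two lemmas. The first is our counterpart of \cite[Lemma 3.6]{bhs}.

\begin{lem}\label{lem:test}
Let $w>0$ be a Gaussian function on $\R^n$ with any center and width. Then
\[
\int_{\R^n}\bigl(\varphi*(w\nu)\bigr)\log g\dd y\le\int_{\R^n\setminus B_A}w\,|W|\dd x .
\]
\end{lem}

\begin{proof}
By Fubini's theorem the left side equals $\int wW\dd\mu-\int wW\dd x$. The first integral vanishes by \eqref{var2}. By \eqref{var1}, the part of the second integral over $B_A$ is nonnegative.
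\end{proof}

The second lemma is a Bernstein inequality with a small error term. For $T\ge1$ put
\[
\omega(y):=e^{-|y|^2/(4T)},\qquad\|f\|:=\|\omega f\|_{L^2(\R^n)}.
\]

\begin{lem}\label{lem:bern}
Let $v$ be entire with $|v(y+\ii\eta)|\le C_0e^{|\eta|^2}$, and let $R\ge1$. Then
\[
\|\Delta v\|+\|y\cdot\nabla v\|\le CR^2\sqrt T\,\|v\|+CRT^{n+1}e^{-R^2/24},
\]
where $C$ depends only on $n$ and $C_0$.
\end{lem}

\begin{proof}
By Cauchy's estimate, $v$ and its first derivatives are entire functions $f$ with $|f(y+\ii\eta)|\le Ce^{2|\eta|^2}$. It suffices to prove that such functions satisfy
\begin{equation}\label{first}
\begin{split}
\|y_jf\|&\le R\sqrt T\,\|f\|+CT^ne^{-R^2/24},\\
\|\partial_jf\|&\le2R\,\|f\|+CT^ne^{-R^2/24}.
\end{split}
\end{equation}
The first inequality follows by splitting the integral at $|y|=R\sqrt T$, since $f$ is bounded on $\R^n$. The function $U:=\omega f$ satisfies $|U(y+\ii\eta)|\le C\omega(y)e^{3|\eta|^2}$. Shifting the contour by $\eta=-\xi/6$ gives $|\widehat U(\xi)|\le CT^{n/2}e^{-|\xi|^2/12}$. Splitting Plancherel's integral at $|\xi|=R$, we get
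\[
\|\partial_jU\|_{L^2}\le R\|U\|_{L^2}+CT^{n/2}e^{-R^2/24}.
\]
Since $\omega\,\partial_jf=\partial_jU+y_jU/(2T)$, the second inequality in \eqref{first} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Parts (1) and (2) of Lemma \ref{lem:prop} give $|g(x)-1|\le C$ and $\dist(x,\supp\mu)\le C$. So we may assume that $D$ is large. Move the origin to $x$. Then the translate of $B_A$ contains $\{|y|\le D\}$, and $|\log g(y)|+|W(y)|\le C(1+|y|^2)$. With a constant $\Lambda\ge2$ to be chosen, put
\[
T:=\Lambda D^{4/3},\qquad R:=D^{1/3},\qquad\theta:=1-\frac1T,\qquad w(y):=e^{-|y|^2/(2(T-1))},
\]
and let $v_t(y):=u_t(ty)$ for $\theta\le t\le1$. Thus $v_1=u$. Completing the square gives
\[
\varphi*(w\nu)=\theta^{n/2}\omega^2v_\theta .
\]
We have $w\le\omega^2$ and
\[
\int_{|y|>D}(1+|y|^2)\,\omega^2\dd y\le CE_1,\qquad E_1:=T^{n+1}e^{-D^{2/3}/(4\Lambda)} .
\]
Since $v_\theta$ is bounded, Lemma \ref{lem:test} yields
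\[
\int_{|y|\le D}\omega^2v_\theta\log g\dd y\le CE_1 .
\]
On $|y|\le D$ we have $c\le g\le C$, hence $u\log g\ge c_1u^2$ and $|\log g|\le C_1|u|$. Write $v_\theta=u+(v_\theta-u)$ and use that $u$ is bounded on $|y|>D$. We obtain
\begin{equation}\label{energy}
c_1\|u\|^2\le C_1\|v_\theta-u\|\,\|u\|+CE_1 .
\end{equation}

By the heat equation,
\[
\partial_tv_t=\frac1{2t^2}\Delta v_t+\frac1t\,y\cdot\nabla v_t .
\]
Lemma \ref{lem:prop}(3) allows us to apply Lemma \ref{lem:bern} to each $v_t$. The interval $[\theta,1]$ has length $1/T$, and $R^2/\sqrt T=\Lambda^{-1/2}$. So $\delta:=\sup_t\|v_t-u\|$ satisfies
\[
\delta\le C\Lambda^{-1/2}\bigl(\|u\|+\delta\bigr)+CE_2,\qquad E_2:=RT^{n+1}e^{-D^{2/3}/24}.
\]
The constants so far do not depend on $\Lambda$. Fix $\Lambda=\Lambda(n)$ so large that this implies $C_1\delta\le\frac12c_1\|u\|+CE_2$. Then \eqref{energy} gives $\|u\|\le Ce^{-cD^{2/3}}$. As $u$ and $\nabla u$ are bounded, $|u(0)|^{n+2}\le C\|u\|^2$. This proves the first assertion.

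Now apply the first assertion at all points within distance $D/2$ of $x$. It follows that $(\varphi*|u|)(x)\le Ce^{-cD^{2/3}}$. If $\ell:=\min\{1,\dist(x,\supp\mu)\}$ is positive, Lemma \ref{lem:prop}(4) gives $\ell\le CD^{-1/3}$. For large $D$ this is the second assertion.
\end{proof}

\section{The number of mass points in the limit $A\to\infty$}\label{sec:count}

From now on $n=1$, and $A$ exceeds a sufficiently large absolute constant. Let $x_1<\dots<x_N$, $N=N(A)$, be the points of $\supp\mu$. The intervals $J_j:=(x_j,x_{j+1})$ are the \emph{gaps}, and $\ell_j$ is the length of $J_j$.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all large $A$,
\[
cA^{4/3}\le N(A)\le CA^{4/3}.
\]
In particular, $\mathcal C(A)=\frac34\log N(A)+O(1)$.
\end{thm}

We first show that short gaps cover only a small part of $[-A,A]$. We then show that one long gap limits the number of zeros of $u$ near it.

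\subsection{Short gaps}

\begin{thm}\label{thm:gaps}
If $A^{1/3}\le\kappa\le A^{4/9}$, then
\[
\sum_{\ell_j\le1/\kappa}\ell_j\le\frac{CA^2}{\kappa^3}.
\]
\end{thm}

The proof needs a crude bound for $N$ and a family of auxiliary measures. The crude bound is due to \cite{dyps}, and we include its proof.

\begin{lem}\label{lem:crude}
All real zeros of $u$ lie in $[-2A,2A]$. Their number is at least $N$ and at most $CA^2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:prop}(1), $g(y)\le CA\varphi(A)\le\frac12$ for $|y|\ge2A$. Jensen's formula in the disk $|z-2A|\le8A$ and Lemma \ref{lem:prop}(3) bound the number $m$ of real zeros by $CA^2$. The function $\log g$ has the same sign as $u$. By Lemma \ref{lem:signs}, $W$ has at most $m$ real zeros, and by \eqref{var2} it has at least $N$.
\end{proof}

\begin{lem}\label{lem:lattice}
Let $A^{1/3}\le\kappa\le A^{4/9}$. There are smooth real functions $S$ and $S_*$ on $\R$, with $S$ an increasing bijection, and positive measures $\lambda_\tau$, $0\le\tau<2\pi$, with the following properties.
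\begin{enumerate}
\item[(a)] The support of $\lambda_\tau$ is $\{x\mid S(x)+\tau\in2\pi\Z\}$, and $\frac12\le\varphi*\lambda_\tau\le2$ on $\R$.
\item[(b)] The potential $W_\tau:=\varphi*\log(\varphi*\lambda_\tau)$ satisfies
\begin{align*}
W_\tau(x)&<0\qquad\text{if }S_*(x)+\tau\in\pi+2\pi\Z,\\
W_\tau(x)&>0\qquad\text{if }\dist\bigl(S_*(x)+\tau,\ \pi+2\pi\Z\bigr)\ge A^{-2}.
\end{align*}
\item[(c)] On $[-A,A]$ we have $S'+c\kappa^3/A^2\le S_*'\le2\kappa$.
\end{enumerate}
\end{lem}

In words, $W_\tau$ is positive except for narrow dips, and on $[-A,A]$ these dips are slightly denser than the atoms of $\lambda_\tau$. The lemma is proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Let $\alpha(\tau)$ be the number of gaps that meet $\supp\lambda_\tau$. Let $\beta(\tau)$ be the number of gaps $J_j$ such that $W_\tau(x_j)>0$ and $J_j$ contains a point $y_j$ with $S_*(y_j)+\tau\in\pi+2\pi\Z$. We discard the finitely many $\tau$ for which $\mu$ and $\lambda_\tau$ share an atom, and claim that
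\begin{equation}\label{alt}
\beta(\tau)\le\alpha(\tau)+1 .
\end{equation}

The measure $\mu-\lambda_\tau$ changes sign once before $x_1$, once after $x_N$, and twice for each gap counted by $\alpha$. By Lemma \ref{lem:signs}, $g-\varphi*\lambda_\tau$ has at most $2\alpha+2$ real zeros. The function $\log g-\log(\varphi*\lambda_\tau)$ has the same sign. A second use of Lemma \ref{lem:signs} shows that $W-W_\tau$ has at most $2\alpha+2$ real zeros.

On the other hand, for each gap counted by $\beta$, the variational inequalities \eqref{var2} and \eqref{var1} give
\[
(W-W_\tau)(x_j)=-W_\tau(x_j)<0,\qquad(W-W_\tau)(y_j)\ge-W_\tau(y_j)>0 .
\]
These $2\beta$ points carry alternating signs in their natural order. So $W-W_\tau$ has at least $2\beta-1$ real zeros, and \eqref{alt} follows.

Now let $\tau$ be uniformly distributed on $[0,2\pi)$, and put
\[
s_j:=\frac{S(x_{j+1})-S(x_j)}{2\pi},\qquad s_j^*:=\frac{S_*(x_{j+1})-S_*(x_j)}{2\pi}.
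\]
The gap $J_j$ is counted by $\alpha$ with probability $\min\{1,s_j\}$. By (b), it is counted by $\beta$ with probability at least $\min\{1,s_j^*\}-A^{-2}$. Averaging \eqref{alt} and using Lemma \ref{lem:crude}, we get
\[
\sum_{j=1}^{N-1}\bigl(\min\{1,s_j^*\}-\min\{1,s_j\}\bigr)\le1+NA^{-2}\le C .
\]
By (c), every term is nonnegative. If $\ell_j\le1/\kappa$, then $s_j\le s_j^*\le1/\pi$, so the $j$th term equals $s_j^*-s_j\ge c\kappa^3\ell_j/A^2$. The theorem follows.
\end{proof}

\subsection{Counting the mass points}

\begin{lem}\label{lem:jensen}
Let $I$ be an interval of length $\kappa\ge1$. Suppose $I$ meets the closure of an open interval of length at least $1/\kappa$ that misses $\supp\mu$. Then $u$ has at most $C\kappa^2$ zeros in $I$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:prop}(4) with $\ell=1/(2\kappa)$, there is a point $y_0$ within distance $1$ of $I$ such that $(\varphi*|u|)(y_0)\ge e^{-C_2\kappa^2}$. Since $u$ is bounded, the part of this integral over $|y-y_0|>C_3\kappa$ is at most $\frac12e^{-C_2\kappa^2}$ if $C_3$ is large. Hence $|u(y_1)|\ge\frac12e^{-C_2\kappa^2}$ for some $y_1$ with $|y_1-y_0|\le C_3\kappa$. The interval $I$ lies in the disk of radius $(C_3+2)\kappa$ about $y_1$. Apply Jensen's formula in the disk of twice that radius, where $|u|\le Ce^{C\kappa^2}$ by Lemma \ref{lem:prop}(3).
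\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is contained in Corollary \ref{cor:lower}. For the upper bound it suffices, by Lemma \ref{lem:crude}, to count the zeros of $u$ in $[-2A,2A]$.

For $p\ge0$ let $\kappa_p:=2^pA^{1/3}$, and let $\Omega_p$ be the union of the closures of the gaps of length at most $1/\kappa_p$. By Theorem \ref{thm:gaps}, its Lebesgue measure satisfies
\begin{equation}\label{omega}
|\Omega_p|\le\frac{CA^2}{\min\{\kappa_p,A^{4/9}\}^3}.
\end{equation}
Call the intervals $[i\kappa_p,(i+1)\kappa_p)$, $i\in\Z$, the intervals of generation $p$. If such an interval is not contained in $\Omega_p$, then it meets the closure of a gap longer than $1/\kappa_p$ or the complement of $[x_1,x_N]$. By Lemma \ref{lem:jensen} it then contains at most $C\kappa_p^2$ zeros of $u$.

Each zero lies in a chain $I_0\subset I_1\subset\cdots$ of intervals of generations $0,1,\dots$. Assign it to the first $I_p$ that is not contained in $\Omega_p$. At most $CA^{2/3}$ intervals of generation $0$ meet $[-2A,2A]$, and they receive at most $CA^{4/3}$ zeros in all. An interval of generation $p+1$ receives zeros only if one of its halves lies in $\Omega_p$. There are at most $|\Omega_p|/\kappa_p$ such intervals, and none if $\kappa_p>|\Omega_p|$. Therefore
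\[
N\le CA^{4/3}+C\sum_{p:\ \kappa_p\le|\Omega_p|}\kappa_p|\Omega_p| .
\]
By \eqref{omega}, the terms with $\kappa_p\le A^{4/9}$ add up to at most $C\sum_pA^2\kappa_p^{-2}\le CA^{4/3}$. In the other terms $\kappa_p\le|\Omega_p|\le CA^{2/3}$, so they also add up to at most $CA^{4/3}$.

Finally, Lemma \ref{lem:prop} gives $cA\le\mu(\R)\le CA$. Since $\mu(\R)=e^{h[P_A]}$, we have $\mathcal C(A)=\log A+O(1)$, which yields the last assertion.
\end{proof}

\begin{rmk}
We have not shown that $N(A)/A^{4/3}$ converges. We also leave open whether $M_n(A)\le CA^{4/3}$ for $n\ge2$, since we have no radial version of Lemma \ref{lem:lattice} that is valid near the origin.
\end{rmk}

\appendix

\section{The potential of a slowly varying lattice}\label{app}

We prove Lemma \ref{lem:lattice}. All implied constants are absolute. Put
\[
S(z):=\kappa\Bigl(z+\frac A{100}\sin\frac zA\Bigr),\qquad k:=S',\qquad\varepsilon:=\frac{\kappa^2}A\le A^{-1/9}.
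\]
On the real line $0.99\kappa\le k\le1.01\kappa$. In the strip $|\im z|\le A$ we have $|k|\le2\kappa$, $k'=O(\kappa/A)$, and $k''=O(\kappa/A^2)$.

\medskip
\emph{Step 1: the first harmonic.} For $t\in\{1,2\}$ let $Z_t:=\varphi_t*e^{\ii S}$. These functions are entire, and $Z_2=\varphi*Z_1$. Fix $z$ with $|\im z|\le A/2$, write $k=k(z)$, and put $\rho(\zeta):=S(z+\zeta)-S(z)-k\zeta$. Moving the line of integration to $z+\ii tk+\R$ gives
\[
Z_t(z)=e^{\ii S(z)-tk^2/2}\int_\R\varphi_t(s)\,e^{\ii\rho(\ii tk+s)}\dd s .
\]
By Taylor's formula,
\[
\rho(\ii tk)=-\tfrac12t^2k^2k'+O(\varepsilon^2),\qquad
\rho(\ii tk+s)-\rho(\ii tk)=O\bigl(\varepsilon(|s|+s^2)\bigr).
\]
Hence, in the strip $|\im z|\le A/2$,
\begin{equation}\label{wkb}
Z_t=\exp\Bigl(\ii S-\tfrac12tk^2-\tfrac{\ii}2t^2k^2k'+e_t\Bigr),
\end{equation}
where $e_t$ is holomorphic and $e_t=O(\varepsilon)$.

On the real line define $S_*:=S-2k^2k'+\im e_2$, so that $Z_2=|Z_2|e^{\ii S_*}$. Cauchy's estimate gives $e_2'=O(\kappa^2/A^2)$ on $\R$. With $\sigma:=x/A$,
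\[
-(k^2k')'=\frac{\kappa^3}{100A^2}\Bigl[\Bigl(1+\frac{\cos\sigma}{100}\Bigr)^2\cos\sigma-\frac1{50}\Bigl(1+\frac{\cos\sigma}{100}\Bigr)\sin^2\sigma\Bigr].
\]
For $|\sigma|\le1$ the bracket lies between $\frac12$ and $2$. Since $\kappa$ is large and $\kappa\le A^{4/9}$, this proves (c).

\medskip
\emph{Step 2: a correction of the weights.} By \eqref{wkb}, the functions $f_1:=|Z_1|^2$ and $f_2:=|Z_2|$ extend holomorphically from $\R$ to $|\im z|\le A/2$. There both have the form $\exp(-k^2+O(\varepsilon))$, and $(k^2)'=O(\varepsilon)$. Cauchy's estimate on disks of radius $1/\varepsilon\le A^{1/3}$ gives, for $f\in\{f_1,f_2\}$,
\[
|f^{(j)}(z)|\le C\varepsilon^j\,\bigl|e^{-k(z)^2}\bigr|,\qquad|\im z|\le A/4,\quad0\le j\le54 .
\]
Define an approximate inverse of the heat flow by
\[
Q_tf:=\sum_{j=0}^{26}\frac{(-t/2)^j}{j!}f^{(2j)},\qquad\text{so that}\qquad
\partial_t(\varphi_t*Q_tf)=\frac{(-t/2)^{26}}{2\cdot26!}\,\varphi_t*f^{(54)} .
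\]
For $0<t\le2$ we have $\varphi_t*e^{-k^2}\le Ce^{-k^2}$ on $\R$, because $(k^2)'$ is bounded. Also $\varepsilon^{54}\le A^{-6}$. Thus $\varphi_t*Q_tf=f+O(A^{-6}e^{-k^2})$ on $\R$ for these $t$. Consequently
\[
b:=2(1-A^{-5})\,Q_2f_2+Q_1f_1
\]
is real on $\R$ and satisfies there
\begin{equation}\label{bid}
\varphi_2*b=2(1-A^{-5})f_2+\varphi*f_1+O(A^{-6}f_2).
\end{equation}
For $|\im z|\le\kappa$, both $k(z)^2-k(\re z)^2$ and $k^2k'$ are $O(\varepsilon\kappa)$. For large $A$ we therefore have
\begin{equation}\label{sizes}
\begin{aligned}
|b|&\le e^{-0.97\kappa^2},&|e^{-2\ii S}Z_1^2|&\le e^{-0.97\kappa^2}&&\text{for }|\im z|\le\kappa,\\
|Z_1|&\le e^{-0.485\kappa^2},&f_2&\ge e^{-1.03\kappa^2}&&\text{on }\R .
\end{aligned}
\end{equation}

\medskip
\emph{Step 3: the measures.} Put
\[
\lambda_\tau:=\sum_{y:\ S(y)+\tau\in2\pi\Z}\frac{2\pi\,(1+b(y))}{k(y)}\,\delta_y .
\]
The weights are positive by \eqref{sizes}. Poisson summation in the variable $S(y)$ gives
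\[
\varphi*\lambda_\tau=\sum_{m\in\Z}e^{\ii m\tau}\,\varphi*\bigl((1+b)e^{\ii mS}\bigr).
\]
Let $f$ be holomorphic and bounded on $0\le\im z\le\kappa$, and let $m\ge1$. On the line $\im z=\kappa$ we have $\im S\ge0.98\kappa^2$. Moving the integration to this line shows that, on $\R$,
\begin{equation}\label{osc}
\bigl|\varphi*(fe^{\ii mS})\bigr|\le e^{(0.5-0.98m)\kappa^2}\sup|f| .
\end{equation}
Apply \eqref{osc} with $f=1+b$ for $m\ge2$ and with $f=b$ for $m=1$. The terms with $m<0$ are the complex conjugates of those with $m>0$. We obtain
\[
\varphi*\lambda_\tau=1+2\re(e^{\ii\tau}Z_1)+\varphi*b+O(e^{-1.4\kappa^2}),
\]
which proves (a). Expanding the logarithm to second order and using \eqref{sizes},
\[
\log(\varphi*\lambda_\tau)=2\re(e^{\ii\tau}Z_1)+\varphi*b-f_1-\re(e^{2\ii\tau}Z_1^2)+O(e^{-1.4\kappa^2}).
\]
Convolve with $\varphi$. By \eqref{osc} with $m=2$ and $f=e^{-2\ii S}Z_1^2$, the term containing $Z_1^2$ is absorbed in the error. Since $\kappa^2\ge A^{2/3}$, that error is $O(A^{-6}f_2)$ by \eqref{sizes}. With \eqref{bid} we arrive at
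\[
W_\tau=2f_2\,\bigl[\,1+\cos(S_*+\tau)-A^{-5}+O(A^{-6})\,\bigr],
\]
uniformly on $\R$ and in $\tau$. The bracket is negative where $\cos(S_*+\tau)=-1$. Where $S_*+\tau$ is at distance at least $A^{-2}$ from $\pi+2\pi\Z$, we have $1+\cos(S_*+\tau)\ge2\pi^{-2}A^{-4}$, and the bracket is positive. This proves (b). \qed

\end{document}
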